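\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\ts}{\mathbf{t}}
\newcommand{\CFL}{\mathcal{CFL}^-}
\newcommand{\HFL}{\mathcal{HFL}^-}
\newcommand{\must}{\mu_{\mathrm{st}}}
\newcommand{\musing}{\mu_{\mathrm{Sing}}}
\DeclareMathOperator{\Surf}{Surf}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\gr}{gr}
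\DeclareMathOperator{\Int}{int}

\title{A short proof of the Juh\'asz--Zemke distance bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz and Zemke defined invariants $\tau$, $\nu$, $V_k$, and $\Upsilon$ of
two surfaces in the 4-ball that bound the same knot, and used them to bound
three distances between the surfaces from below. We give a short proof of all
the inequalities in their main theorem. It rests on a single lemma: changing a
surface inside a ball where it is trivial multiplies its link Floer class by a
scalar. We apply the lemma to submodules rather than to individual classes,
and we blow up double points of both signs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homologous surfaces in a 4-manifold become isotopic once enough tubes are
attached to them; see Baykur and Sunukjian~\cite{BS}. For surfaces in the
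4-ball, Juh\'asz and Zemke~\cite{JZ} used link Floer homology to bound how
large the genus has to become along the way. Their results underlie the
torsion order inequalities of Juh\'asz, Miller, and Zemke~\cite{JMZ}, and
Guth's exotic disks of arbitrarily large stabilization distance~\cite{Guth}.
In this paper, we give a short proof of their main theorem.

All manifolds are smooth, compact, and oriented, and $K$ is a fixed knot in
$S^3$.

\subsection{The lower bounds}

Write $\Surf(K)$ for the set of connected surfaces in $B^4$ bounded by $K$, up
to isotopy. There are three distances on this set, each given by the least
possible height of a path between two surfaces. For the stabilization distance
$\must$, a path is a sequence of stabilizations and destabilizations, and
height is genus. For the double point distance $\musing$, a path is a regular
homotopy, and height is genus plus half the number of double points. For the
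$M$-distance, the 4-manifold may also acquire negative definite summands. We
recall the distances in Section~\ref{sec:distances}, and the invariants that
bound them in Section~\ref{sec:invariants}.

\begin{thm}[{\cite[Theorem~1.1]{JZ}}]\label{thm:main}
The following hold for all $S$, $S' \in \Surf(K)$.
\begin{enumerate}
\item $\tau(S,S') \le \nu(S,S') \le \min\{\must(S,S'), \musing(S,S')\}$.
\item $\Upsilon_{(S,S')}(t) \le M_{(S,S')}(t)$ for all $t \in [0,2]$.
\item If $g(S) = g(S') \le k$, then
\[
V_k(S,S') \le
\max\left\{0, \left\lceil \frac{\musing(S,S') - k}{2} \right\rceil\right\}.
\]
For two disks, one may replace $\musing$ by $\must$.
\end{enumerate}
\end{thm}

The hypothesis in (3) is the range in which $V_k$ is defined. The truncation
at zero is implicit in \cite[Theorem~1.1]{JZ}, and explicit in
\cite[Theorems~5.14 and~6.14]{JZ}. We prove Theorem~\ref{thm:main} one
distance at a time, in Theorems~\ref{thm:st}, \ref{thm:sing},
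and~\ref{thm:upsilon}.

\subsection{Comparison with earlier work}

Our proof departs from the one in \cite[Sections~5--7]{JZ} in three ways.

First, we do not compute the cobordism map of the region where the surface
changes. The map of the \emph{complementary} region has cyclic image, so the
change multiplies the class of the surface by a scalar. The gradings tell us
all that we need to know about this scalar. The resulting
Lemma~\ref{lem:local} covers stabilizations, negative definite summands, and
finger moves at once. It takes the place of the case analysis and graph
cobordism computations of \cite[Lemma~5.3]{JZ}, and of the movies and handle
slides of \cite[Sections~6.2 and~6.3]{JZ}.

Second, we follow the submodule spanned by the classes of all decorations of a
surface. We therefore never have to decide which decorations give the same
class, or which give zero. The two decoration-independence conditions of
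\cite{JZ} disappear, as does the parity count of \cite[Lemma~5.9]{JZ}.

Third, we blow up positive double points instead of smoothing them. To bound
$V_k$, one must be free to choose whether a finger move contributes a factor
of $U$ or of $V$. In \cite{JZ}, this choice is recorded by trees on the
surface, which are compared using tree moves and a Hopf link computation
\cite[Section~6.5]{JZ}. For us, it is a choice of $\Spin^c$ structure, and the
decoration never moves.

Several ingredients are borrowed. The handlebody in Lemma~\ref{lem:local}, the
use of the homology action on its boundary, and the bypass induction in
Lemma~\ref{lem:N} come from \cite[Section~5.2]{JZ}. Blowing up all double
points is standard in instanton theory; see Kronheimer~\cite{Kr} and
Kronheimer--Mrowka~\cite{KM}. Alishahi, Gorsky, and Liu
\cite[Theorem~1.1]{AGL} showed that the blow-up maps for a crossing change
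between two link components compose to $U$ or $V$ according to the $\Spin^c$
structure, which is close to our Lemma~\ref{lem:finger}. Modules and ideals
were used to record crossing changes and genus by
Alishahi--Eftekhary~\cite{AE} and in \cite{KM}.

We use no result of \cite{JZ}. The Floer theory needed for
Theorem~\ref{thm:main} consists of the general properties of the link Floer
TQFT listed in Section~\ref{sec:background}, all of which \cite{JZ} also takes
as known.

\section{Three distances between surfaces}\label{sec:distances}

We begin with an operation that includes all the moves we need.

\begin{define}
A \emph{filling} of $K$ is a pair $(W,S)$, where $W$ is a connected 4-manifold
with $\partial W = S^3$ and $b_1(W) = b_2^+(W) = 0$, and $S \subset W$ is a
connected, properly embedded surface bounded by $K$.

Let $B \subset \Int(W)$ be a 4-ball that meets $S$ in a nonempty union
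$\Delta$ of disjoint disks, which are simultaneously isotopic into
$\partial B$ relative to $\partial \Delta$. Let $X$ be a connected 4-manifold
with $\partial X = \partial B$ and $b_1(X) = b_2^+(X) = 0$. Let
$\Sigma \subset X$ be a properly embedded surface without closed components
such that $\partial \Sigma = \partial \Delta$. Substituting $(X,\Sigma)$ for
$(B,\Delta)$ gives a new filling $(W^+,S^+)$. We call this operation a
\emph{replacement}. It is a \emph{generalized stabilization} if $\Sigma$ is
connected, and a \emph{stabilization} if, in addition, $X = B$.
\end{define}

For a filling $(W,S)$ and $\frs \in \Spin^c(W)$, let
\[
a(\frs) := -\frac{c_1(\frs)^2 + b_2(W)}{8}
\quad \text{and} \quad
b(\frs) := -\frac{(c_1(\frs) - 2\PD[S])^2 + b_2(W)}{8}.
\]
Applied to $(X,\Sigma)$, the same formulas define $a(\fru)$ and $b(\fru)$ for
$\fru \in \Spin^c(X)$. The $\Spin^c$ structures on $W^+$ are the sums
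$\frs \# \fru$, and both $a$ and $b$ are additive. For $t \in [0,2]$, the
\emph{$M$-degree} of $(W,S)$ is
\begin{equation}\label{eq:M}
M_{(W,S)}(t) := t \, g(S) +
\min_{\frs \in \Spin^c(W)} \big( (2-t) \, a(\frs) + t \, b(\frs) \big).
\end{equation}
Expanding the square in $b(\frs)$ gives the formula in
\cite[Section~7.1]{JZ}.

\begin{define}
Let $S$, $S' \in \Surf(K)$. Consider sequences of fillings $(W_i,S_i)$ from
$(B^4,S)$ to $(B^4,S')$, taken up to diffeomorphism relative to the boundary.
\begin{enumerate}
\item $\must(S,S')$ is the infimum of $\max_i g(S_i)$ over sequences in which
each step is a stabilization or its inverse.
\item $M_{(S,S')}(t)$ is the infimum of $\max_i M_{(W_i,S_i)}(t)$ over
sequences in which each step is a generalized stabilization or its inverse.
\end{enumerate}
If $g(S) = g(S') = g$, then $\musing(S,S')$ is the least $g + n$ such that
some generic regular homotopy from $S$ to $S'$, relative to $K$, never has
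more than $2n$ double points. Otherwise, $\musing(S,S') = \infty$.
\end{define}

\section{Background on link cobordism maps}\label{sec:background}

In this section, we state the results that we quote. Let $R = \F[U,V]$, and
let $\frm$ be the ideal $(U,V)$. A knot $J \subset Y$ with basepoints $w$ and
$z$, together with a $\Spin^c$ structure on $Y$, determines a free chain
complex $\CFL(Y,J)$ over $R$, with homology $\HFL(Y,J)$. For us, $Y$ is $S^3$
or a connected sum of copies of $S^1 \times S^2$, the knot is
null-homologous, and the $\Spin^c$ structure is the torsion one. We say that
an element has \emph{degree} $(i,j)$ if its Maslov gradings are
$(\gr_w,\gr_z) = (-2i,-2j)$. Its \emph{total degree} is then $i+j$, and its
\emph{Alexander grading} is $j-i$. The monomial $U^i V^j$ has degree $(i,j)$.

A \emph{decoration} of a surface $S$ is a properly embedded 1-manifold $\cA$
that divides $S$ into subsurfaces $S_w$ and $S_z$ meeting along $\cA$. We
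require $\cA$ to meet each component of $\partial S$ twice, with $w \in S_w$
and $z \in S_z$. A decorated knot cobordism $(W,S,\cA)$ and a structure
$\frs \in \Spin^c(W)$ induce an $R$-linear map $F_{W,S,\cA,\frs}$ on $\HFL$.
When the incoming end is empty, we write
\[
\ts(W,S,\cA,\frs) := F_{W,S,\cA,\frs}(1).
\]

\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item\label{F:comp} \emph{Functoriality} \cite[Theorems~A and~B]{Z1}. The maps
are invariant under diffeomorphisms relative to the boundary. The composite of
the maps of $(W_1,\frs_1)$ and $(W_2,\frs_2)$ is the sum of the maps of
$W_1 \cup W_2$ over all $\frs$ that restrict to $\frs_1$ and $\frs_2$.

\item\label{F:gr} \emph{Gradings} \cite[Theorem~1.4]{Z2}. For a filling
$(W,S)$, the class $\ts(W,S,\cA,\frs)$ is homogeneous of degree
\[
\left( a(\frs) + \frac{1 - \chi(S_w)}{2}, \;
b(\frs) + \frac{1 - \chi(S_z)}{2} \right).
\]
Its total degree is thus $a(\frs) + b(\frs) + g(S)$. When $\cA$ is a single
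arc, the two fractions are $g(S_w)$ and $g(S_z)$.

\item\label{F:nz} \emph{Localization} \cite[Theorem~1.7]{Z2}. If $(W,S)$ is a
filling and $\cA$ is a single arc, then $\ts(W,S,\cA,\frs)$ generates
$(UV)^{-1}\HFL(S^3,K) \cong \F[U^{\pm 1},V^{\pm 1}]$. We only use that this
class is not $R$-torsion.

\item\label{F:H1} \emph{Homology action} \cite[Section~12.2]{Z2}. The group
$H_1(Y)$ acts on $\HFL(Y,J)$. If $F$ is the map of a cobordism $W$ with
incoming end $(Y,J)$, then $F(\gamma \cdot x)$ depends on $\gamma$ only
through its image in $H_1(W)/\mathrm{Tors}$. In particular,
$F(\gamma \cdot x) = 0$ when $b_1(W) = 0$.

\item\label{F:handle} \emph{1-handles} \cite[Section~5]{Z1}. Let $(Z,P)$ be
the standard pair $(B^4,B^2)$ with 1-handles attached away from the disk, and
let $(Y,J)$ be its boundary. Then $J$ is an unknot, and
$\HFL(Y,J) \cong R \otimes \Lambda^* H^1(Y)$, with $H_1(Y)$ acting by
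contraction. The class of $P$, decorated by an arc, is by definition the top
generator $\Theta$. It generates $\HFL(Y,J)$ under the actions of $R$ and
$H_1(Y)$.

\item\label{F:bypass} \emph{Bypass relation} \cite[Lemma~1.4]{Z3}. Suppose
that a decoration meets a disk in three parallel arcs, whose endpoints are
evenly spaced. Rotating the arcs by $\pm 2\pi/3$ gives two more decorations,
and the three maps sum to zero.
\end{enumerate}

\section{The invariants of a pair of surfaces}\label{sec:invariants}

In this section, we recall the invariants of \cite[Section~4]{JZ}, and reduce
the bounds on $\nu$ and $V_k$ to identities in $\HFL(S^3,K)$.

We omit $\cA$ from the notation when it is a single arc and $S_w$ is a disk.
For a filling $(W,S)$, let
\[
L(W,S) := \sum_{\frs \in \Spin^c(W)} R \cdot \ts(W,S,\frs)
\subset \HFL(S^3,K).
\]
If $W = B^4$, there is just one generator, which we denote by $\ts_S$. It has
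degree $(0,g(S))$.

Let $S$, $S' \in \Surf(K)$ have genera $g$ and $g'$, and write
$C = \CFL(S^3,K)$. For $k \ge \max\{g,g'\}$, consider the class
\[
\delta_k := V^{k-g} \, \ts_S + V^{k-g'} \, \ts_{S'}
\]
of Alexander grading $k$.

\begin{define}
The invariant $\tau = \tau(S,S')$ is the least $k \ge \max\{g,g'\}$ such that
$\delta_k$ vanishes in $H_*(C/UC)$. We set $\nu(S,S') = \tau$ if $\delta_\tau$
vanishes in $H_*(C/UVC)$, and $\nu(S,S') = \tau + 1$ otherwise. For
$g = g' \le k$, the invariant $V_k(S,S')$ is the least $n \ge 0$ such that
$(UV)^n \delta_k = 0$.
\end{define}

These are the definitions of \cite{JZ}, shifted by $V^k$. Indeed, $V^{-k}$
identifies the Alexander grading $k$ parts of $C/UC$, $C/UVC$, and $C$ with the
subquotients of $\mathit{CFK}^\infty(K)$ used there: those supported on a
vertical ray, on an L-shape with a sufficiently long horizontal leg, and on a
quadrant.

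For $t \in [0,2]$, let $\Gamma_t = (\Z + t\Z) \cap [0,\infty)$, and let $R_t$
be the $\F$-algebra with basis $\{v^r : r \in \Gamma_t\}$. It is an
$R$-algebra via $U = v^{2-t}$ and $V = v^t$. The complex $C \otimes_R R_t$ is
graded by $\gr_t = (1 - t/2)\gr_w + (t/2)\gr_z$, with $\gr_t(v) = -1$.

\begin{define}
The invariant $\Upsilon_{(S,S')}(t)$ is the infimum of those $s \in \Gamma_t$
for which $s \ge t \max\{g,g'\}$ and
$v^{s-tg} \, \ts_S = v^{s-tg'} \, \ts_{S'}$ in $H_*(C \otimes_R R_t)$.
\end{define}

For $t = m/n$ in lowest terms, $R_t = \F[v^{1/n}]$, and this is the definition
in \cite{JZ}. For every $t$, it also agrees with the description by half-plane
filtrations given there. Both ask that, after setting $U = V = 1$, a cycle
representing $\ts_S + \ts_{S'}$ bound a sum of generators with
$\gr_t \ge 1-s$.

\begin{lem}\label{lem:algebra}
Let $d \ge \max\{g,g'\}$ be an integer.
\begin{enumerate}
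\item If $\delta_d = 0$, then $\tau(S,S') \le \nu(S,S') \le d$.
\item If $g = g'$ and $\frm^{d-g} \, \ts_S = \frm^{d-g} \, \ts_{S'}$, then
$\delta_d = 0$, and $V_k(S,S') \le \max\{0, \lceil (d-k)/2 \rceil\}$ for all
$k \ge g$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\delta_d = 0$, then $\tau \le d$, and $\nu = \tau$ in the case of
equality. This proves (1).

For (2), suppose that $i + j \ge d-g$. The part of $\frm^{d-g} \, \ts_S$ in
degree $(i,j+g)$ is $\{0, U^i V^j \ts_S\}$, and likewise for $S'$. Hence
$U^i V^j \ts_S = U^i V^j \ts_{S'}$. Taking $(i,j) = (n,n+k-g)$, we find that
$(UV)^n \delta_k = 0$ whenever $2n + k \ge d$.
\end{proof}

\section{Replacements and the stabilization distance}

In this section, we prove the local formula on which all the bounds rest, and
apply it to stabilizations.

\subsection{The effect of a replacement}

Let $(W^+,S^+)$ be obtained from the filling $(W,S)$ by replacing $(B,\Delta)$
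with $(X,\Sigma)$, and write $h = g(S^+) - g(S)$. Connect the $m$ disks of
$\Delta$ by $m-1$ disjoint arcs in $S \setminus \Int(\Delta)$, and let $Z$ be
the union of $B$ with thin tubular neighborhoods of these arcs. Then
$P := Z \cap S$ is a disk. The replacement turns $(Z,P)$ into a pair
$(Z^+,P^+)$ with the same boundary $(Y,J)$, where $P^+$ is connected and has
genus $h$.

\begin{lem}\label{lem:local}
For every decoration $\cC$ of $P^+$ and every $\fru \in \Spin^c(X)$, there is
a scalar $p \in R$ with the following property. Let $\cA$ be a decoration of
$S$ that meets $P$ in a single arc and agrees with $\cC$ along $J$, and let
$\cA^+ = (\cA \setminus P) \cup \cC$. Then, for all $\frs \in \Spin^c(W)$,
\begin{equation}\label{eq:local}
\ts(W^+,S^+,\cA^+,\frs \# \fru) = p \cdot \ts(W,S,\cA,\frs).
\end{equation}
If $\cC$ is a single arc, then
$p = U^{a(\fru) + g(P^+_w)} \, V^{b(\fru) + g(P^+_z)}$.
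\end{lem}

\begin{proof}
The pair $(B,\Delta)$ consists of $m$ standard pairs $(B^4,B^2)$, joined by
$m-1$ one-handles that miss the disks. If we attach the neighborhoods of the
arcs before these 1-handles, they merge the $m$ standard pairs into one. So
$(Z,P)$ is as in \ref{F:handle}. Extending $\fru$ to $Z^+$, we can therefore
write
\[
\ts(Z^+,P^+,\cC,\fru) = p \, \Theta + \sum_i \gamma_i \cdot x_i
\]
with $p \in R$, $\gamma_i \in H_1(Y)$, and $x_i \in \HFL(Y,J)$.

The two sides of \eqref{eq:local} involve the same data on
$E := W \setminus \Int(Z)$. Let $G \colon \HFL(Y,J) \to \HFL(S^3,K)$ be the
map that these data induce. Both $H^1(Z)$ and $H^1(Z^+)$ surject onto
$H^1(Y)$. By Mayer--Vietoris, the sum in \ref{F:comp} thus has a single term
when we cut $W$ or $W^+$ along $Y$, so
\[
\ts(W,S,\cA,\frs) = G(\Theta) \quad \text{and} \quad
\ts(W^+,S^+,\cA^+,\frs \# \fru) =
p \, G(\Theta) + \sum_i G(\gamma_i \cdot x_i).
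\]
As $Z$ is a neighborhood of a graph, $b_1(E) = b_1(W) = 0$. Hence the last sum
vanishes by \ref{F:H1}, which proves \eqref{eq:local}.

Now let $\cC$ be an arc. Since $p$ does not depend on $\cA$, we may find it by
taking $\cA$ to be an arc as well. Then $\cA^+$ is an arc, and both classes in
\eqref{eq:local} are homogeneous and non-torsion by \ref{F:gr}
and~\ref{F:nz}. So $p$ is the monomial whose degree is the difference of their
degrees. By \ref{F:gr}, this difference is
$(a(\fru) + g(P^+_w), \, b(\fru) + g(P^+_z))$.
\end{proof}

\begin{cor}\label{cor:L}
We have $L(W^+,S^+) = I \cdot L(W,S)$, where $I \subset R$ is the ideal
generated by the monomials $U^{a(\fru)} V^{b(\fru) + h}$ for
$\fru \in \Spin^c(X)$. For a stabilization in $B^4$, we have
$\ts_{S^+} = V^h \, \ts_S$.
\end{cor}

\begin{proof}
In Lemma~\ref{lem:local}, take $\cC$ and $\cA$ to be arcs for which $P^+_w$
and $S_w$ are disks. Then $S^+_w$ is a disk as well.
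\end{proof}

\subsection{Bounds on the stabilization distance}

For $S \in \Surf(K)$, let $N(S) \subset \HFL(S^3,K)$ be the submodule
generated by the classes $\ts(B^4,S,\cA)$ of \emph{all} decorations $\cA$
of~$S$. By \ref{F:gr}, these generators have total degree $g(S)$.

\begin{lem}\label{lem:N}
If $S^+$ is a stabilization of $S \in \Surf(K)$ that raises the genus by $h$,
then $N(S^+) = \frm^h N(S)$. If $S$ is a disk, then $N(S) = R \cdot \ts_S$.
\end{lem}

\begin{proof}
Any decoration $\cA$ of $S$ can be isotoped to meet the disk $P$ in a single
arc. Whenever $i + j = h$, there is an arc $\cC \subset P^+$ with
$g(P^+_w) = i$ and $g(P^+_z) = j$. Lemma~\ref{lem:local} then gives
$U^i V^j \, \ts(B^4,S,\cA) \in N(S^+)$. Hence
$\frm^h N(S) \subset N(S^+)$.

Conversely, isotope a decoration of $S^+$ so that it meets the circle $J$
transversely and in a nonempty set. If there are more than two intersection
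points, apply \ref{F:bypass} near a subarc of $J$ that contains three of them.
The other two decorations cross this subarc only once. By induction, $N(S^+)$
is generated by the classes of decorations that meet $J$ twice. These lie in
$N(S)$ by Lemma~\ref{lem:local}. Their total degree is $g(S) + h$, while
$N(S)$ is generated in total degree $g(S)$, so they lie in $\frm^h N(S)$.

Finally, let $S$ be a disk. Any decoration can be shrunk into a small disk
$\Delta \subset S$, leaving two radial arcs outside. Lemma~\ref{lem:local},
for the trivial replacement $(X,\Sigma) = (B,\Delta)$, shows that its class is
a multiple of $\ts_S$.
\end{proof}

\begin{thm}\label{thm:st}
Let $S$, $S' \in \Surf(K)$, and let $d = \must(S,S')$. Then
$\tau(S,S') \le \nu(S,S') \le d$. If $S$ and $S'$ are disks, then
$V_k(S,S') \le \max\{0, \lceil (d-k)/2 \rceil\}$ for all $k \ge 0$.
\end{thm}

\begin{proof}
Join $S$ to $S'$ by stabilizations and destabilizations through surfaces $S_i$
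of genus at most $d$. By Corollary~\ref{cor:L} and Lemma~\ref{lem:N}, neither
\[
V^{d - g(S_i)} \, \ts_{S_i} \quad \text{nor} \quad \frm^{d - g(S_i)} N(S_i)
\]
depends on $i$. The first gives $\delta_d = 0$. For disks, the second gives
$\frm^d \, \ts_S = \frm^d \, \ts_{S'}$. Now apply Lemma~\ref{lem:algebra}.
\end{proof}

\section{Blow-ups and the double point distance}

In this section, we view a finger move as a replacement.

Let $S$ be a connected, properly immersed surface in $B^4$ with boundary $K$,
whose only singularities are transverse double points. Blow up all of them.
That is, at each double point, take complex coordinates that are compatible
with the orientation of $B^4$ and have the two sheets as axes, and pass to the
proper transform. The result is a filling, in which the 4-manifold has one
$\overline{\mathbb{CP}}{}^2$ summand for each double point. Up to
diffeomorphism relative to the boundary, it depends only on the ambient
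isotopy class of $S$. We write $L(S)$ for the submodule associated to this
filling in Section~\ref{sec:invariants}. If $S$ is embedded, then
$L(S) = R \cdot \ts_S$.

\begin{lem}\label{lem:finger}
If $S^+$ is obtained from $S$ by a finger move, then
$L(S^+) = \frm \cdot L(S)$.
\end{lem}

\begin{proof}
The move is supported in a ball $B$ around an arc with both ends on $S$. This
ball meets $S$ in two disjoint trivial disks, and $S^+$ in two disks with one
positive and one negative intersection. So the two blown-up fillings differ by
a replacement with $h = 0$, where $X$ is $B$ blown up twice.

The proper transform $\Sigma$ meets each exceptional sphere in two points.
Their signs agree at the positive double point, and differ at the negative
one. Hence $H^2(X)$ has an orthogonal basis $e_+$, $e_-$ with
$e_\pm^2 = -1$ and $\PD[\Sigma] = 2e_+$. The $\Spin^c$ structures on $X$ are
given by $c_1(\fru) = x e_+ + y e_-$ for odd integers $x$ and $y$, and
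\[
(a(\fru), b(\fru)) =
\left( \frac{x^2 + y^2 - 2}{8}, \; \frac{(x-4)^2 + y^2 - 2}{8} \right).
\]
This is $(0,1)$ for $(x,y) = (1,1)$, it is $(1,0)$ for $(x,y) = (3,1)$, and it
is never $(0,0)$. So the ideal in Corollary~\ref{cor:L} is $\frm$.
\end{proof}

\begin{thm}\label{thm:sing}
Let $S$, $S' \in \Surf(K)$ both have genus $g$, and let $d = \musing(S,S')$.
Then $\nu(S,S') \le d$, and
$V_k(S,S') \le \max\{0, \lceil (d-k)/2 \rceil\}$ for all $k \ge g$.
\end{thm}

\begin{proof}
A generic regular homotopy is an ambient isotopy except at finitely many
tangencies, at each of which it performs a finger move or its inverse
\cite[Chapter~1]{FQ}. So we can join $S$ to $S'$ by such moves, through
immersed surfaces $S_i$ that have $2n_i$ double points with $n_i \le d-g$. By
Lemma~\ref{lem:finger}, the submodule $\frm^{d-g-n_i} L(S_i)$ does not depend
on $i$. Hence $\frm^{d-g} \, \ts_S = \frm^{d-g} \, \ts_{S'}$, and
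Lemma~\ref{lem:algebra} applies.
\end{proof}

For surfaces of different genera, $\musing = \infty$ and there is nothing to
prove.

\section{Upsilon and the \texorpdfstring{$M$}{M}-distance}

The last bound follows from Corollary~\ref{cor:L} by changing the coefficient
ring.

\begin{thm}\label{thm:upsilon}
If $S$, $S' \in \Surf(K)$ and $t \in [0,2]$, then
$\Upsilon_{(S,S')}(t) \le M_{(S,S')}(t)$.
\end{thm}

\begin{proof}
Let $L_t(W,S)$ be the $R_t$-span of the image of $L(W,S)$ in
$H_*(C \otimes_R R_t)$. In $R_t$, the ideal $I$ of Corollary~\ref{cor:L}
generates the principal ideal $(v^e)$, where
\[
e = \min_{\fru} \big( (2-t) \, a(\fru) + t \, (b(\fru) + h) \big)
= M_{(W^+,S^+)}(t) - M_{(W,S)}(t).
\]
The second equality follows from \eqref{eq:M} and the additivity of $a$
and~$b$. Thus $e \in \Gamma_t$, and $L_t(W^+,S^+) = v^e L_t(W,S)$.

Let $(W_i,S_i)$ be a sequence of generalized stabilizations and
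destabilizations from $(B^4,S)$ to $(B^4,S')$. Write
$M_i = M_{(W_i,S_i)}(t)$ and $s = \max_i M_i$. The first and last of the $M_i$
are $tg$ and $tg'$, where $g = g(S)$ and $g' = g(S')$. By the previous
paragraph, all the $M_i$ lie in $\Z + t\Z$, and $v^{s - M_i} L_t(W_i,S_i)$
does not depend on $i$. Hence
\[
R_t \cdot v^{s-tg} \, \ts_S = R_t \cdot v^{s-tg'} \, \ts_{S'}.
\]
In $\gr_t$-grading $-s$, this reads
$\{0, v^{s-tg} \, \ts_S\} = \{0, v^{s-tg'} \, \ts_{S'}\}$. So the two
generators are equal, and $\Upsilon_{(S,S')}(t) \le s$. Taking the infimum
over all sequences gives the result, and completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
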